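# EXACT HYPERCHAOS SYNCHRONIZATION OF LASER DIODES WITH OPTICAL FEEDBACK(S) THROUGH THE PUMP CURRENT ALONE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We prove that one real input, the pump current of the slave, completely synchronizes two identical Lang–Kobayashi lasers with nonzero linewidth enhancement factor. For any number of feedbacks and any initial error, the amplitudes, optical phases and carrier numbers can be made exactly equal in any time longer than four round trips. For one feedback any time longer than two round trips suffices, and this is optimal. The parameters, the delays and their number may all be unknown, at the cost of a preliminary current step. For one feedback we also prove that arbitrarily weak modulation gives exponential synchronization on weakly mixing chaotic sets satisfying a sign condition.

PACS number(s): 05.45.Xt, 05.45.Gg, 42.55.Px, 42.65.Sf

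## 1. INTRODUCTION

Since the first work on synchronization [1] and control [2] of chaos, a recurring question has been how few signals are needed to synchronize a system with many unstable directions. One scalar signal can suffice for hyperchaotic oscillators [3] and for scalar delay equations [4]. External cavity laser diodes, described by the Lang–Kobayashi equations [5], are harder because the delayed variable is a complex field. They are usually synchronized by optical injection, which acts on both components of that field, and stability is examined numerically [6,7].

Shahverdiev, Nuriev, Hashimov and Shore [8] used a single real linkage function in the amplitude equation of the slave. They obtained asymptotic synchronization of the amplitudes, allowed an unknown gain and feedback rate, and suggested an optoelectronic implementation. Three problems remain.

First, their coupling does not synchronize the optical phases, as Section 2 shows. Second, an optoelectronic signal enters the carrier equation, where it cannot cancel the complex feedback term. Third, the delays must be known, and adaptation laws of this type need not find the true parameters [9]. For nonlinear delay systems, the identifier of [10] assumes persistent excitation, identifiability, and delays from a known finite set.

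In this paper we address all three problems with the pump current as the only actuator. This requires steering an infinite-dimensional state exactly onto a given trajectory. Such results are known for linear delay systems [11] and for flat nonlinear ones [12]. We know of none for the Lang–Kobayashi equations.

Several ideas are borrowed. Section 2 uses Adler's phase locking [13], short fast corrections in the spirit of convex integration [14], and a topological passage from approximate to exact control, as in [15]. Section 3 identifies delays by a nonsmooth input, as was done for linear systems in [16]. Section 4 follows the strategy of [2,17], which is to wait for a close approach and then apply small perturbations. That strategy needs a controllability property, which we derive from the laser equations.

## 2. PUMP-CURRENT COUPLING FOR COMPLETE SYNCHRONIZATION

In complex form, the master (M) and the slave (S) each obey

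$$\dot E=\rho NE+f,\qquad f(t)=\sum_{j=1}^m\kappa_jE(t-\tau_j),\qquad \rho=1+i\alpha,\quad N=\tfrac12Gn, \tag{1}$$

$$\dot n=J-\gamma n-(\Gamma+Gn)|E|^2+W(t). \tag{2}$$

Here $G,\gamma,\Gamma>0$ are the gain and the carrier and cavity decay rates, $J$ is the excess pump, and $\alpha$ is the linewidth enhancement factor. The feedback coefficients are $\kappa_j=k_je^{-i\omega_0\tau_j}\ne0$, with $0<\tau_1<\dots<\tau_m=\tau$. We put $\Delta=\tau-\tau_{m-1}$, with $\tau_0=0$, and drop the index $j$ when $m=1$.

The real linkage function $W$ is absent for the master. Solutions exist for all later times: (2) is linear in $\Gamma+Gn$ with positive damping, so $n$ is bounded on finite intervals, and (1) is linear in $E$.

We let both lasers run freely on $[-5\tau,0]$ from arbitrary continuous data. A solution gains one derivative per round trip, so the free fields are $C^5$ for $t\ge-\tau$. As the amplitude–phase equations of [8] also require, we assume that $E_M\neq0$ for $t\ge0$ and that $E_S\ne0$ on $[-\tau,0]$.

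Equal amplitudes do not imply equal fields. Use the coupling of [8] with $m=1$, and let the master emit a continuous wave. The slave can have the master's amplitude and carrier number, with phase $\Omega t$, whenever

$$\Omega-\alpha N+k\sin(\omega_0\tau+\Omega\tau)=0 .$$

On $|\Omega-\alpha N|<k$ the left side alternates in sign at the extrema of the sine. For $k\tau>2\pi$ there are therefore several roots, and the two lasers can keep different optical frequencies forever.

**Theorem 1.** *Let $\alpha\ne0$.*

*(a) For every $m$ and every $T>4\tau$ there is a continuous $W$ on $[0,\infty)$, determined by the parameters and the two states at $t=0$, such that*

$$E_S(t)=E_M(t),\qquad n_S(t)=n_M(t),\qquad W(t)=0\qquad(t\ge T). \tag{3}$$

*(b) For $m=1$ the same holds for every $T>2\tau$.*

*(c) For $m=1$ and $T\le2\tau$, no $W$ achieves (3) unless $E_S(0)$ lies on one particular straight line determined by the master.*

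The condition $\alpha\ne0$ cannot be dropped. If $\alpha=0$ and all $\kappa_j$ are real, a real slave field stays real under every $W$ and never meets an imaginary master field.

To prove the theorem we build one curve that leaves the slave's state and another that lands on the master's trajectory. We join them by repeatedly dimming the laser, so that its phase locks to its own feedback light.

### 2.1. Four lemmas

Write a field without zeros as $E=e^{\rho u+i\psi}$, with $u=\log|E|$ and $\psi$ real. Then $\dot\psi={\rm Im}(\bar\rho\dot E/E)$. Hence $(\dot E-f)/(\rho E)$ is real exactly when

$$\dot\psi=H[E]:={\rm Im}\big(\bar\rho f e^{-\rho u-i\psi}\big). \tag{4}$$

**Lemma 1.** *Let $E\in C^1[-\tau,\infty)$ equal $E_S$ on $[-\tau,0]$. Suppose that on $[0,\infty)$ it is $C^2$, has no zeros and satisfies (4). Then $E$ is the slave's field for some continuous $W$. In particular, $u$ can be made any $C^2$ function with the slave's values of $u(0)$ and $\dot u(0)$.*

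*Proof.* The function $N=(\dot E-f)/(\rho E)$ is real and $C^1$, and has the correct value at $0$. Read $W$ off from (2). If $u$ is prescribed, then on each step of length $\tau_1$ equation (4) is an ordinary differential equation for $\psi$ with bounded $C^1$ right side. ∎

Lemma 1 already makes the amplitudes equal in arbitrarily short time, even for lasers with different parameters. The rest of the proof concerns the phase.

To solve (4) backwards, put

$$B(t)={\rm Im}\frac{\kappa_mE(t)}{E(t+\tau)},\qquad Y(t)=\frac{\dot E(t+\tau)-\sum_{j<m}\kappa_jE(t+\tau-\tau_j)}{E(t+\tau)},\qquad y={\rm Re}\,Y-\frac{{\rm Im}\,Y}{\alpha}.$$

Equation (4) at time $t+\tau$ says that $Y(t)-\kappa_mE(t)/E(t+\tau)$ is a real multiple of $\rho$. Since $Y-y=\rho\,{\rm Im}\,Y/\alpha$, this is equivalent to

$$\kappa_mE(t)=E(t+\tau)\Big[y(t)+\frac{\rho}{\alpha}B(t)\Big]. \tag{5}$$

Here $y(t)$ involves only times $\ge t+\Delta$, and the real function $B$ can be prescribed freely.

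**Lemma 2.** *Let $d>0$ and $0<\varepsilon<\Delta/2$. There is a zero-free $C^5$ solution $E_0$ of (5) on $[d,\infty)$ with $E_0=E_M$ for $t\ge d+\varepsilon$ and $B(d)\ne0$. Any zero-free $C^5$ continuation of $B$ to $[d-2\tau,d]$ continues $E_0$ as a zero-free $C^3$ solution of (5).*

*Proof.* Take a $C^5$ function $B$ that equals the master's function $B_M$ for $t\ge d+\varepsilon$, is close to it on $[d,d+\varepsilon]$, and has $B(d)\neq0$. For $t\geq d$, equation (5) gives

$$E_0(t)=E_M(t)+\frac{\rho E_M(t+\tau)}{\alpha\kappa_m}\,(B-B_M)(t)\ne0 .$$

Continue by (5) in steps of length $\Delta$. One derivative is lost per round trip. The bracket in (5) has imaginary part $B\ne0$, so no zeros appear. ∎

Next, a small phase error can be hidden from later times by a change of amplitude.

**Lemma 3.** *Let $a<b<d$. Let $E_0$ be zero-free and $C^2$ on $[a,\infty)$, with $B\ne0$ on $[b,d]$. For every continuous real $\varphi$ that vanishes for $t\ge d$ and is small enough in the supremum norm, there is a continuous real $v=V\varphi$, vanishing outside $(a,d)$, such that*

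$$H[E_0e^{\rho v+i\varphi}]=H[E_0]\quad\text{on }[b+\tau,\infty). \tag{6}$$

*The map $V$ is continuous, $\|V\varphi\|\le C\|\varphi\|$, and $V\varphi$ is $C^k$ whenever $\varphi$ is, for $k=1,2$.*

*Proof.* With $z=\rho v+i\varphi$, condition (6) at time $t+\tau$ reads

$${\rm Im}\Big[\bar\rho\sum_{j=1}^m\kappa_j\frac{E_0(t+\tau-\tau_j)}{E_0(t+\tau)}\big(e^{z(t+\tau-\tau_j)-z(t+\tau)}-1\big)\Big]=0. \tag{7}$$

At $z=0$ its derivative with respect to $v(t)$ is $|\rho|^2B(t)$. This is nonzero on some interval $[b-\sigma,d+\sigma]$ with $a<b-\sigma<b$. There the implicit function theorem gives

$$v(t)=g(t,\varphi(t),Z(t)),\qquad g\in C^2,\quad g(t,0,0)=0,$$

where $Z(t)$ lists the other values of $z$ in (7). These are all taken at times $\ge t+\Delta$.

Starting from $z=0$ on $[d,\infty)$, this formula determines $v$ in finitely many backward steps, each of which preserves the stated properties. It also holds on $[d,d+\sigma]$, so no smoothness is lost at $d$. Finally, multiply $v$ by a smooth cutoff equal to $1$ for $t\geq b$ and $0$ for $t\le b-\sigma/2$. This does not affect (6). ∎

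We now describe a dip in the amplitude. Let $\psi_0$ be a reference phase and $\psi=\psi_0+\varphi$. Where $f\ne0$, write $\bar\rho f=e^{\rho p+i\chi}$ with $p,\chi$ real. For a real offset $\xi$ and a positive integer $K$, set

$$u_\xi=p-x,\qquad x=\frac{\psi_0+\xi-\chi}{\alpha}+\frac{2\pi K}{|\alpha|}. \tag{8}$$

With $u=u_\xi$, equation (4) becomes Adler's equation

$$\dot\varphi=e^x\sin(\xi-\varphi)-\dot\psi_0. \tag{9}$$

**Lemma 4.** *Fix $\ell>0$, $0<\delta<1$, and bounds on $\psi_0,\dot\psi_0,\chi,\xi$. For all large $K$ the following holds. If (9) holds on an interval of length $\ell$ and initially $|\varphi-\xi|\le1$, then $|\varphi-\xi|$ never exceeds the larger of $\delta$ and its initial value, and it ends at most $\delta$.*

*Proof.* While $\delta\le|\varphi-\xi|\le1$, its derivative is at most $-e^x\sin\delta+|\dot\psi_0|$. For large $K$ this is at most $-1/\ell$. ∎

### 2.2. Any number of feedbacks

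We prove part (a). Choose $0<\varepsilon<\Delta/2$ with $4\tau+3\varepsilon\le T$, and put

$$a=\tau+\varepsilon,\qquad b=a+\varepsilon,\qquad c=b+\tau,\qquad d=c+\tau .$$

**Step 1: a reference curve.** We construct a zero-free $C^2$ curve $E_0=e^{\rho u_0+i\psi_0}$ on $[0,\infty)$, continuing the slave's history in a $C^1$ way, such that:

- it satisfies (4) on $[0,a]$ and on $[c,\infty)$;
- it equals $E_M$ for $t\geq d+\varepsilon$, and $B\ne0$ on $[b,d]$;
- its feedback sum $f_0$ has no zeros on $[a,c]$.

On $[b,\infty)$ use Lemma 2. By (5), at most one value of $B(b)$ gives $f_0(c)=0$, and we avoid it. Let $M_0=\max_{[b,d]}|E_0|$.

On $[0,a]$ use Lemma 1, prescribing $|E_0(t)|=Me^{\lambda(a-t)}$ on $[\varepsilon,a]$ with $M>M_0$ and $\lambda>0$. Join the two pieces across $[a,b]$ in a $C^2$ way, with $|E_0|<2M$ there.

Let $t\in[\varepsilon,a]$, $j<m$ and $t'=t+\tau-\tau_j\ge t+\Delta$. The ratio $|E_0(t')/E_0(t)|$ is at most

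$$e^{-\lambda\Delta}\ \ (t'\le a),\qquad 2e^{-\lambda\Delta/2}\ \ (a\le t'\le b),\qquad M_0/M\ \ (t'\ge b).$$

For large $\lambda$ and $M$, the term $\kappa_mE_0(t)$ therefore dominates $f_0(t+\tau)$. Thus $f_0\ne0$ on $[a,a+\tau]$.

On $(a,b)$ add to $E_0$ a term $\zeta\vartheta(t)$, where $\vartheta$ is smooth, positive on $(a,b)$ and zero elsewhere. For $t\in(a,b)$ this changes $f_0(t+\tau)$ by $\kappa_m\zeta\vartheta(t)$. The complex numbers $\zeta$ for which $E_0(t)$ or $f_0(t+\tau)$ vanishes at some such $t$ lie on two $C^1$ curves, which have zero area. A small $\zeta$ off these curves completes the construction.

**Step 2: the dips.** Let $\mathcal C$ be the set of continuous real $\varphi$ that vanish outside $(a,d)$ and satisfy $\|\varphi\|\le5\eta$. For $\varphi\in\mathcal C$ put

$$\hat E=E_0e^{\rho V\varphi+i\varphi},$$

and let $\hat f$ be its feedback sum. Fix $0<\eta<1/2$ so small that Lemma 3 applies and $|\hat f-f_0|\le|f_0|/2$ on $[a,c]$.

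On that interval $\bar\rho\hat f=e^{\rho p+i\chi}$, where $p$ and $\chi$ are uniformly bounded and depend continuously on $\varphi$. Define $u_\xi$ from them by (8), for $|\xi|\le\eta$. Take $C_1$ such that

$$|\dot\psi_0(t)|+2|\rho|\sum_j\frac{|\kappa_j\hat E(t-\tau_j)|}{|\hat E(t)|}\le C_1\qquad(t\in[a,d],\ \varphi\in\mathcal C).$$

Make the following choices in order, independently of $(\varphi,\xi)$.

1. Cut $[a,c]$ into pieces shorter than $\eta/(8C_1)$ by a nonempty finite set of interior points, no two of which differ by a delay.
2. Surround these points by disjoint open intervals in $(a,c)$. Make them so short that their union $U$ misses every $U+\tau_j$ and has length $|U|\le\eta/(2mC_1)$.
3. Inside each interval take a closed *plateau* of length $\ell>0$ around the chosen point.
4. Take $K$ so large that Lemma 4 holds with $\delta=\eta/4$, and $u_\xi\le\log|\hat E|$ on $[a,c]$.
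5. Take a smooth $\beta$ with values in $[0,1]$ and support in $U$. It equals $1$ on the plateaus and falls to $0$ across adjacent *ramps*, whose length is fixed below.

For $t\ge0$ define

$$u=(1-\beta)\log|\hat E|+\beta u_\xi,\qquad E=e^{\rho u+i(\psi_0+\varphi)}, \tag{10}$$

and let $E$ be the slave's history for $t\le0$. Then $|E|\le|\hat E|$ everywhere and $E=\hat E$ off $U$. By choice 2, the feedback sum of $E$ satisfies $f=\hat f$ on $U$.

Define $\tilde\varphi$ on $[a,d]$ by $\tilde\varphi(a)=0$ and

$$\dot{\tilde\varphi}=\begin{cases}{\rm Im}\big(\bar\rho fe^{-\rho u-i(\psi_0+\tilde\varphi)}\big)-\dot\psi_0,&a\le t\le c,\\[2pt] H[E]-\dot\psi_0,&c< t\le d.\end{cases} \tag{11}$$

The right side is bounded by a constant $C_2$ that depends on $K$ but not on $\beta,\varphi,\xi$. Make each ramp shorter than $\eta/(16C_2)$.

**Step 3: a fixed point.** Where $\beta=0$ we have $|\dot{\tilde\varphi}|\le C_1$. So $\tilde\varphi$ changes by at most $\eta/4$ on each component of $[a,c]$ minus the plateaus. On a plateau, (11) is (9). Lemma 4 gives

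$$|\tilde\varphi-\xi|\le5\eta/4\ \text{ on }[a,c],\qquad|\tilde\varphi(c)-\xi|\le\eta/2 .$$

On $[c,d]$ we have $E=\hat E$, and $\dot\psi_0=H[\hat E]$ by (6). Hence

$$|\dot{\tilde\varphi}|\le\frac{|\rho||f-\hat f|}{|\hat E|}\le C_1\sum_j\mathbf 1_U(t-\tau_j),$$

and the integral of the right side is at most $\eta/2$. Consequently

$$|\tilde\varphi(d)-\xi|\le\eta,\qquad|\tilde\varphi(d)|\le2\eta,\qquad\|\tilde\varphi\|\le9\eta/4 .$$

It follows that the map

$$(\varphi,\xi)\longmapsto\Big(\tilde\varphi(t)-\frac{t-a}{d-a}\,\tilde\varphi(d),\ \ \xi-\tilde\varphi(d)\Big),$$

with its first component extended by zero, sends the closed convex set $\mathcal C\times[-\eta,\eta]$ into itself. It is continuous, because solutions of (11) depend continuously on the coefficients. The functions in its image share a Lipschitz constant, so the image is relatively compact. Schauder's theorem gives a fixed point. At that point $\tilde\varphi(d)=0$ and $\tilde\varphi=\varphi$.

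**Step 4: the current.** At the fixed point, $E$ satisfies (4) on $[a,d]$ by (11). It satisfies (4) on $[0,a]$ because $E=E_0$ up to time $a$. It satisfies (4) on $[d,\infty)$ by (6), because $E=\hat E$ after time $c$ and $\varphi=0$ after time $d$.

Since $H[E]$ is continuous, $\varphi$ is $C^1$. Lemma 3 and equations (8), (10) then make $u$ and $E$ of class $C^1$. So $H[E]$ is $C^1$ and $\varphi$ is $C^2$. Repeating the argument, and using $a-\tau>0$, makes $E$ of class $C^2$ on $[0,\infty)$.

Lemma 1 now supplies $W$. We have $E=E_M$ for $t\ge d+\varepsilon=3\tau+3\varepsilon$. One round trip later, (1) gives $n_S=n_M$ and (2) gives $W=0$. ∎

### 2.3. The optimal time for one feedback

*Proof of (b).* Choose $0<\varepsilon<\tau/2$ such that $2\tau+2\varepsilon\le T$ and $E_S\neq0$ on $[-\tau,-\tau+\varepsilon]$. This time put $c=\varepsilon$ and $d=\tau+\varepsilon$.

Fix $E_0$ on $[d,\infty)$ by Lemma 2. On $[c,d]$, equation (5) reads $E_0=A\,(y+\rho B/\alpha)$, where $A(t)=E_0(t+\tau)/\kappa\neq0$ and $y$ are already known.

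On $[c,\tau]$ we also impose (4) with the slave's actual feedback $f(t)=\kappa E_S(t-\tau)$, that is, ${\rm Im}[\bar\rho\bar E_0(\dot E_0-f)]=0$. The term containing $\dot B$ is $-|\rho A|^2B\dot B/\alpha$, so the condition has the form

$$B\dot B=q_0+q_1B+q_2B^2$$

with real $C^1$ coefficients. Thus $|\dot B|\le C|B|$ whenever $|B|\ge1$. Take $B(\tau)$ large in modulus and of the sign of $B(d)$. The solution then exists on $[c,\tau]$ with $|B|\ge1$. Join it across $[\tau,d]$ in a $C^2$ way without zeros. Now $E_0$ is zero-free and $C^2$ on $[c,\infty)$, and satisfies (4) on $[d,\infty)$.

Put $h=E_S$ on $[c-\tau,0]$ and $h(t)=\dot E_0(t+\tau)/\kappa$ on $(0,c]$. Then $\dot\psi_0={\rm Im}[\bar\rho\kappa h(t-\tau)/E_0]$ on $[c,d]$.

As in Lemma 3, solve (7) with $z(t+\tau)=0$ by $v=g(t,\varphi)$, for $t\in[c,d+\sigma]$ and $|\varphi|\le\delta_0$. Extend $g$ to a compactly supported $C^2$ function on the plane. The scalar equation

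$$\dot\varphi={\rm Im}\Big[\frac{\bar\rho\kappa h(t-\tau)}{E_0(t)}e^{-\rho g(t,\varphi)-i\varphi}\Big]-\dot\psi_0,\qquad c\le t\le d, \tag{12}$$

has the solution $\varphi=0$. Fix $0<\eta<1/2$ so that its solutions with $|\varphi(c)|\le\eta$ stay in $|\varphi|\le\delta_0/2$. By uniqueness, those with $\varphi(c)=\pm\eta$ have opposite signs at $d$.

Extend $E_0$ to $[0,c]$ as a $C^2$ curve that matches $E_S(0)$ and $\dot E_S(0)$ and is close to $h$ in $L^1$. Remove any zeros as in Step 1.

On $[0,c]$ the feedback $\kappa E_S(t-\tau)$ is known and zero-free, so we can insert dips as in Step 2. Give the last dip the offset $\xi\in[-\eta,\eta]$ and all others the offset $0$, and call the resulting profile $u_{\rm dip}$. Let $\beta_1$ be a smooth cutoff equal to $0$ until the last dip has ended and to $1$ for $t\ge c$. Solve (4) forwards on $[0,d]$ with

$$u=u_0+\beta\,(u_{\rm dip}-u_0)+\beta_1\,g(t,\varphi),\qquad\psi=\psi_0+\varphi,\qquad\varphi(0)=0 .$$

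On $[0,c]$, the modulus $|E|$ has a bound independent of the dips, and so does $|\dot\varphi|$ outside them. Choose the dips dense and of small total length, then $K$ large, then the ramps short. By Lemma 4, $\varphi$ stays arbitrarily near $0$ until the last dip, which is arbitrarily near $c$, and $\varphi(c)$ is arbitrarily near $\xi$.

Choosing first the extension and then the dips, we can therefore make

$$|\varphi(c)-\xi|+\int_0^c|E-h|\,dt$$

as small as we wish, uniformly in $\xi$.

On $[c,d]$, $\varphi$ obeys (12) with $E$ in place of $h$. By Gronwall's inequality it is uniformly close to the solution of (12) starting at $\xi$. The constants in this estimate depend on neither the extension nor the dips. Hence $|\varphi|<\delta_0$ on $[c,d]$, and $\varphi(d)$ has opposite signs for $\xi=\pm\eta$. By continuity some $\xi$ gives $\varphi(d)=0$.

Continue with $E=E_0$ for $t\ge d$, where (4) holds by the definition of $g$. Smoothness and the existence of $W$ follow as in Step 4, and (3) holds from time $d+\varepsilon+\tau\le T$. ∎

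*Proof of (c).* Let $D=E_S-E_M$. If (3) holds, subtracting the field equations gives $D(t-\tau)=0$ for $t\ge T$. Hence $D=0$ on $[\tau,\infty)$. At $t=\tau$ the same subtraction gives

$$\kappa D(0)=-\rho\,(N_S-N_M)(\tau)\,E_M(\tau).$$

So $E_S(0)$ lies on the line $E_M(0)+\mathbb R\,\rho E_M(\tau)/\kappa$. ∎

Of our assumptions on the slave's history, parts (a) and (b) used only that it is $C^2$ on $[-\tau,0]$, that $E_S(0)\ne0$ and, in (b), that $E_S(-\tau)\ne0$.

## 3. SYNCHRONIZATION WITH UNKNOWN PARAMETERS AND DELAYS

Now suppose that $G,\alpha,\gamma,\Gamma,J$, the number $m$, and all $\kappa_j,\tau_j$ are unknown, and that we know only a bound $\tau_*\ge\tau$. The lasers have run freely since $-5\tau_*$, and their complex fields are recorded. Unlike in [8], the carrier numbers are not measured.

**Theorem 2.** *Let $\alpha\ne0$. One current step of any nonzero height determines all the parameters by any time later than $\tau_*$. Consequently one causal control law, independent of the parameters, achieves (3) with $T=\tau_*+5\tau$. For $m=1$ any $T>\tau_*+2\tau$ can be achieved.*

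No excitation condition on the master is needed. It may be hyperchaotic or emit a continuous wave.

*Proof.* Apply $W=w\ne0$ from $t=0$. Write $E=E_S$, and let $[\,\cdot\,]_t$ denote a jump at time $t$. The functions $E,\dot E,n$ are continuous and $[\dot n]_0=w$. Differentiating (1) gives

$$[\ddot E]_0=\tfrac12G(1+i\alpha)\,w\,E(0)\neq0, \tag{13}$$

which determines $G$ and $\alpha$.

While $W$ stays constant, this is the only jump of $\ddot E$ on $[-\tau,\infty)$, and $NE$ is $C^2$ for $t>0$. Differentiating again, the jumps of $E^{(3)}$ at positive times occur exactly at the delays, with

$$[E^{(3)}]_{\tau_j}=\kappa_j\,[\ddot E]_0 . \tag{14}$$

This determines $m$ and all $\tau_j,\kappa_j$. Equation (1) now gives $n$ for either laser wherever its field is nonzero. Near $t=0$ we therefore know the left side of

$$\dot n-W+Gn|E|^2=J-\gamma n-\Gamma|E|^2 .$$

The functions $1,n,|E|^2$ are linearly independent there. Indeed, only $n$ has a jump in its first derivative, and the second derivative of $|E|^2$ jumps by $Gw|E(0)|^2\ne0$. So $J,\gamma,\Gamma$ are determined.

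It remains to find a time at which Theorem 1 can be started. If $E$ vanished on $[\tau_*,\tau_*+\tau]$, equation (1) would propagate the zeros backwards in steps of length $\Delta$, contradicting $E(0)\ne0$. So $E(t_1)\ne0$ for some $t_1\in(\tau_*,\tau_*+\tau)$, and we apply part (a) from $t_1$.

For $m=1$, any interval of zeros would propagate backwards in steps of $\tau$ to $[-\tau,0]$, so the zeros are nowhere dense. We can then take $t_1>\tau_*$ arbitrarily close to $\tau_*$ with $E(t_1)E(t_1-\tau)\ne0$, and apply part (b).

In both cases $E$ is $C^2$ on $[t_1-\tau,t_1]$. The master's future is computed from its measured state and the identified parameters, so the law is causal. ∎

## 4. SYNCHRONIZATION WITH ARBITRARILY WEAK COUPLING

The currents constructed above can be very large. We now show that chaos allows them to be replaced by arbitrarily small ones. Let $m=1$ and let the parameters be known.

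Let $S^t$ be the free evolution on the real Banach space $X=C([-\tau,0],\mathbb C)\times\mathbb R$ of states $(E,N)$. Identify states that differ by a constant optical phase. Let $\mu$ be a compactly supported probability measure on this quotient, invariant under all $S^t$. We assume:

- **(H1)** $S^\tau$ is weakly mixing for $\mu$, as it is for any mixing flow.
- **(H2)** The quantity $s={\rm Im}[\kappa E(t-\tau)\overline{E(t)}]$ takes both signs on the support of $\mu$.

In terms of the optical phase $\Phi$, (H2) says that $\sin(\omega_0\tau+\Phi(t)-\Phi(t-\tau))$ changes sign. We assume neither hyperbolicity nor a bound on the number of positive Lyapunov exponents.

**Theorem 3.** *Assume (H1) and (H2). For every $w_0>0$ and $\lambda>0$ there is a sampled state feedback with $|W|\le w_0$ and the following property. For $\mu\times\mu$-almost every pair of initial states there is a constant $\theta$ such that*

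$$|E_S-e^{i\theta}E_M|+|n_S-n_M|+|W|=O(e^{-\lambda t}).$$

*Proof.* **Step 1: typical orbits.** The support of $\mu$ is compact and is mapped onto itself by $S^t$. Each of its points therefore lies on a solution bounded on the whole real line.

Such solutions are real analytic [18]. This can also be seen directly. The system is a real cubic polynomial system, so by Leibniz's rule the suprema of successive derivatives are majorized by the derivatives at $0$ of a solution of $\dot y=C(1+y)^3$.

Along an orbit with $s\not\equiv0$, define the real meromorphic functions $R,Q,\Lambda$ by

$$\frac{\kappa E(t-\tau)}{E(t)}=R+iQ,\qquad \Lambda(t)=\frac{\dot Q(t)}{Q(t)}+R(t)-Q(t)\frac{R(t+\tau)}{Q(t+\tau)} .$$

Call a state *good* if, along its orbit,

- $s\not\equiv0$ and $s$ has a zero in $[\tau,2\tau)$;
- $\Lambda$ is either constant or not $\tau$-periodic.

By ergodicity and (H2), $s$ changes sign infinitely often on almost every orbit. By invariance, the first property holds with positive probability.

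The states with $\tau$-periodic $\Lambda$ form an invariant set, of measure $0$ or $1$. In the second case $\Lambda(t)$, viewed as a function of the initial state, is $S^\tau$-invariant and hence almost surely constant. The constant is independent of $t$ because $\mu$ is invariant under the flow. By Fubini's theorem, $\Lambda$ is then constant along almost every orbit. So the second property holds almost surely, and good states have positive measure.

**Step 2: controllability at good states.** Let $L=4\tau$. We claim that the linearization along a good orbit reaches a dense subset of $X$ at time $L$, starting from zero.

The perturbation $\nu$ of $N$ can be any real $C^1$ function with $\nu(0)=0$, since $W$ can be read off from the linearized carrier equation. The field perturbation obeys

$$\dot e=\rho Ne+\kappa e(t-\tau)+\rho E\nu .$$

Suppose that a functional ${\rm Re}\int e\,d\omega+c_0\nu(L)$ vanishes on all reachable states, where $\omega$ is a complex measure on $[3\tau,L]$ and $c_0$ is real. Define $p=0$ for $t>L$, and

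$$p(t)=\omega([t,L])+\int_t^L\big[\rho N(t')p(t')+\kappa p(t'+\tau)\big]dt'\qquad(0\le t\le L). \tag{15}$$

Fubini's theorem gives $\int e\,d\omega=\int_0^L\rho Ep\,\nu\,dt$. Hence $c_0=0$ and ${\rm Re}(\rho Ep)=0$ almost everywhere. By (15), $p$ is continuous on $(0,3\tau)$ and $C^1$ on $(0,2\tau)$.

On $(0,3\tau)$ put

$$r=-i\rho Ep,\qquad F(t)=-i\rho\kappa E(t-\tau)p(t),\qquad P={\rm Im}\,F .$$

Then $r$ is real, and $F=(R+iQ)r$ wherever $E\neq0$. Equations (1) and (15) give $\dot r=F(t)-F(t+\tau)$ on $(0,2\tau)$. Take imaginary and real parts and use $r=P/Q$. This yields

$$P(t+\tau)=P(t),\qquad\dot P=\Lambda P\qquad(0<t<2\tau), \tag{16}$$

where the second equation holds outside a finite set.

Suppose $P\not\equiv0$. By (16), $\Lambda(t+\tau)=\Lambda(t)$ on an interval, and hence everywhere by analyticity. The state is good, so $\Lambda$ is constant. Then (16) shows that $P$ has no zero in $(0,3\tau)$.

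But $s(t_0)=0$ for some $t_0\in[\tau,2\tau)$. If $E(t_0)\ne0$, then $Q(t_0)=0$ and $P(t_0)=0$. If $E(t_0)=0$, then $P(t_0+\tau)=0$. Both cases are contradictions.

Thus $Qr=P=0$. Since $Q$ and $E$ have isolated zeros, $p=0$ on $(0,3\tau)$. Differentiating (15) on $(2\tau,3\tau)$ gives $p=0$ almost everywhere on $(3\tau,L)$, and then (15) gives $\omega=0$. The Hahn–Banach theorem proves the claim.

**Step 3: contraction.** Choose a compact set $\mathcal A$ of good states with $\mu(\mathcal A)>0$. Its preimage in $X$ is also compact.

Let the master be at a point $x$ of the support, and let $z\in X$ be the error. By smooth dependence on the data [19], the error after time $L$ is

$$\mathcal M_xz+\mathcal D_xW+O(\|z\|^2+\|W\|^2),\qquad W\in C[0,L].$$

This holds uniformly in $x$, and both operators are norm-continuous in $x$.

Fix $0<q<1$. The operator $\mathcal M_x$ is compact because $L>\tau$, so piecewise linear interpolation approximates it in norm by finite-rank operators. For $x\in\mathcal A$, Step 2 lets us approximate a basis of such a finite-dimensional range by values of $\mathcal D_x$. This gives a bounded linear gain $\mathcal F$ with

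$$\|\mathcal M_x+\mathcal D_x\mathcal F\|<q/2 .$$

The inequality persists near $x$, so finitely many gains serve all of $\mathcal A$.

On each block of length $L$, apply $W=\mathcal Fz$ if the master starts in $\mathcal A$, and $W=0$ otherwise. There is $\delta_1>0$ such that, for $\|z\|\le\delta_1$, the error norm is multiplied by at most $q$ in the first case. In the second case it is multiplied by at most a constant $M_1\geq1$ independent of $q$. During the block, both the error and $W$ are at most $C\|z\|$. We decrease $\delta_1$ so that $C\delta_1\le w_0$.

**Step 4: waiting.** Let $\Pi_k(x)$ be the product of the factors $q$ or $M_1$ over the first $k$ blocks, with $\Pi_0=1$. By (H1), $S^L$ is ergodic, so Birkhoff's theorem gives, almost surely,

$$k^{-1}\log\Pi_k(x)\to\mu(\mathcal A)\log q+(1-\mu(\mathcal A))\log M_1 .$$

Choose $q$ so that this limit is below $-\lambda L$. Then

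$$\delta(x)=\delta_1\Big/\sup_{k\ge0}\big(\Pi_k(x)e^{\lambda kL}\big)$$

is measurable and almost surely positive. By induction, an initial error below $\delta(x)$ is at most $\delta_1e^{-\lambda kL}$ after $k$ blocks.

Every ball about a point of the support has positive measure. So the pairs whose distance modulo phase is below $\delta(x_M)$ have positive $\mu\times\mu$ measure. By (H1), $S^L\times S^L$ is ergodic, and almost every freely running pair enters this set at a multiple of $L$.

Keep $W=0$ until that time. Then fix the phase $\theta$ that realizes the distance, and apply Step 3 to the master's trajectory rotated by $\theta$. ∎

These theorems concern the noise-free model, with exact field measurements and unlimited controller bandwidth. The total current in Theorems 1 and 2 may be very large and need not stay positive, so those theorems show what the equations permit rather than describe a device. Theorem 3 keeps the current arbitrarily near its bias value, but its waiting time is not bounded, and we have not verified (H1) and (H2) for particular parameter values.

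The amplitude coupling of [8] allows unequal feedback rates, and so does the amplitude synchronization given by Lemma 1. Equality of the full fields calls for matched feedbacks. Otherwise $\sum_j(\kappa_j^S-\kappa_j^M)E_M(t-\tau_j)$ would have to be a real multiple of $\rho E_M(t)$ at all late times, which is an extra equation for the master.

## 5. CONCLUSION

We have shown that the pump current alone can synchronize the whole state of a Lang–Kobayashi laser, including its optical phase, with that of an identical master. For $\alpha\ne0$ the synchronization is global and exact, for any number of feedbacks and with no prior knowledge of the parameters beyond a bound on the delays. With known parameters, the infimum of the synchronization times is exactly $2\tau$ for one feedback and at most $4\tau$ for several. For one feedback, weak mixing and a sign condition allow arbitrarily small currents. The optimal time and the weak-coupling theorem for several feedbacks remain open.
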